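\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\dt}{d_{\mathrm t}}
\newcommand{\dr}{d_{\mathrm r}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{On the Capacity of Dispersive Phase-Noise Channels: Single Carriers and Frequency Combs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a discrete-time channel in which chromatic dispersion separates the phase noise of the transmitter from that of the receiver. The link has $M$ subchannels, driven by $\dt$ Wiener sources at the transmitter and $\dr$ at the receiver. For every nonzero dispersion, we prove that the capacity at signal-to-noise ratio (SNR) $\rho$ is
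\[
M\Big(1-\frac{\dt}{2M}\Big)\Big(1-\frac{\dr}{2M}\Big)\log\rho+O(\log\log\rho).
\]
Dispersion therefore lowers the pre-log of a single carrier from $1/2$ to $1/4$, and that of an electro-optic frequency comb from $M-1$ to $(M-1)^2/M$. The pre-log is attained by leaving a fraction $\dr/(2M)$ of the time slots empty. For electro-optic combs with $M\ge5$ lines and distinct integer delays, we also determine the capacity to within a constant that depends only on $M$. This holds for every dispersion and all $\rho\le\sigma^{-2\lceil M/4\rceil}$, where $\sigma^2$ is the largest variance of a phase increment.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{coherent} optical link has a noisy oscillator at each end and a dispersive fiber in between. Without the fiber, the two phase noises add up to a single process. With the fiber they do not, because filtering does not commute with a time-varying rotation. An equalizer that undoes the dispersion turns receiver phase noise into intersymbol interference, an effect called equalization-enhanced phase noise (EEPN) \cite{shieh}. In a frequency comb, dispersion also delays the lines relative to each other. This walk-off weakens the phase correlation on which joint carrier recovery relies \cite{lundberg}.

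Capacity results for phase noise mostly concern channels without dispersion. The scalar channel has pre-log $1/2$ \cite{lapidoth}, and its capacity under Wiener phase noise is known to within a constant \cite{barletta}. Multi-sample receivers are treated in \cite{ghozlan}, and multi-antenna links with a common phase noise in \cite{durisi}. Farsi, Joudeh, Liga, Alvarado, Karlsson, and Agrell \cite{farsi} studied the electro-optic frequency comb (EO-comb), whose $M$ lines share the phase noises of a laser and a radio-frequency (RF) oscillator. They proved that the pre-log is $M-1$, assuming that dispersion is compensated and EEPN is negligible.

Work on EEPN has concentrated on models and compensation methods; see \cite{geiger} for a recent account. J\"ager and Kramer \cite{jager1,jager2} computed achievable rates for dispersive channels with phase noise at the receiver. The closest capacity result is due to Yang and Shamai \cite{yang}, who placed independent phase noises on both sides of a fixed generic matrix. For an $n\times n$ matrix with $n\ge2$, they showed that the pre-log lies between $\frac12\lfloor (n+1)/2\rfloor$ and $\frac12(n-1)$. Per dimension, these bounds tend to $1/4$ and $1/2$. Their theorem does not cover a fiber, whose matrix is not generic and whose dimension must tend to infinity before the SNR does. We know of no earlier determination of the pre-log of a dispersive link with phase noise at both ends, even for one carrier.

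\subsection{Contributions}
We add dispersion and walk-off to the model of \cite{farsi} and obtain the following.
\begin{itemize}
\item We determine the pre-log for every nonzero dispersion, all delays, and all $1\le\dt,\dr\le M$ (Theorem~\ref{th:prelog}). This is the main result. It exceeds by $\dt\dr/(4M)$ the value obtained by charging half a degree of freedom for each source.
\item For combs with walk-off, we prove a nonasymptotic upper bound that is uniform in the dispersion and the linewidths (Theorem~\ref{th:upper}).
\item We give an explicit lower bound that does not depend on the dispersion (Theorem~\ref{th:lower}). It is within a constant of the upper bound over a wide range of SNRs.
\end{itemize}

Several ingredients come from earlier work. Empty time slots play the role of the unused antennas in \cite{yang}. Entropy bounds through Jacobians appear in \cite{morgenshtern}, and together with B\'ezout's theorem and subharmonicity in \cite{koliander}. Those arguments work in a fixed dimension, where it suffices to show that an expected log-determinant is finite. We need errors linear in the block length and, for the converse, uniformity over all inputs. To obtain them, we rotate most of the signal against a sparse reference signal and keep only the leading coefficient of the Jacobian. This use of subharmonicity is modeled on Herman's bound for Lyapunov exponents \cite{herman}. In Lemma~\ref{lem:moment}, the exchange of Gaussian integrals parallels the symmetry of geometric rank \cite{kmz}, and the integration over diagonal entries follows the fractional-moment method \cite{am}.

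Section~\ref{sec:model} defines the channel and Section~\ref{sec:results} states the theorems. Sections~\ref{sec:num} and \ref{sec:disc} evaluate and discuss them. All proofs are in Appendices~\ref{app:prelim}--\ref{app:lemmas}.

\section{System Model}\label{sec:model}

\subsection{Notation}
Logarithms are natural, $\log^+t=\max(0,\log t)$, and $j=\sqrt{-1}$. We write $\bar Z$ for the conjugate of a matrix, $Z^\dagger$ for its conjugate transpose, and $\|Z\|_F$ for its Frobenius norm. A contraction is a matrix of operator norm at most one. A block $x=(x_{k,m})$ has time index $k\in\{1,\dots,n\}$ and subchannel index $m\in\{0,\dots,M-1\}$, and $x_m\in\mathbb C^n$ is its $m$th subchannel. Differential and discrete entropies are $h(\cdot)$ and $H(\cdot)$.

\subsection{Dispersive Phase-Noise Channel}
Let $1\le\dt,\dr\le M$, and define the row vectors
\[
a^{\mathrm t}_m=(1,m,\dots,m^{\dt-1}),\qquad a^{\mathrm r}_m=(1,m,\dots,m^{\dr-1}).
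\]
Any $\dt$ of the $a^{\mathrm t}_m$ are linearly independent, and so are any $\dr$ of the $a^{\mathrm r}_m$. The channel is
\begin{equation}\label{eq:channel}
y_{k,m}=e^{ja^{\mathrm r}_m\phi_k}\sum_{l=1}^n h_m[k-l]\,e^{ja^{\mathrm t}_m\theta_l}x_{l,m}+w_{k,m},
\end{equation}
where the $w_{k,m}$ are independent $\CN(0,1)$ variables.

The components of $\theta_k\in\mathbb R^{\dt}$ and $\phi_k\in\mathbb R^{\dr}$ are the \emph{sources}, numbered $i=1,\dots,\dt+\dr$. Source $i$ starts uniformly on $[-\pi,\pi)$ and has independent $\mathcal N(0,\sigma_i^2)$ increments, with $0<\sigma_i\le1$. The sources, the noise and the input are mutually independent. Phases are taken modulo $2\pi$ unless they are called unwrapped. We put $\sigma=\max_i\sigma_i$. The first component of $\theta_k$ rotates all subchannels equally and is called the \emph{laser phase}.

The filter of subchannel $m$ is
\begin{equation}\label{eq:filter}
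h_m[k]=\frac1{2\pi}\int_{-\pi}^{\pi}H_m(\omega)e^{jk\omega}\,d\omega,\qquad H_m(\omega)=e^{j(\beta\omega^2-\tau_m\omega)}.
\end{equation}
Here $\beta\in\mathbb R$ is the accumulated dispersion and $\tau_m\in\mathbb R$ is the group delay of line $m$ in symbols. In a fiber with equally spaced lines, $\tau_m$ is proportional to $\beta m$.

A single carrier has $M=\dt=\dr=1$. An EO-comb link has $\dt=\dr=2$. If in addition $\beta=0$ and all $\tau_m=0$, then \eqref{eq:channel} is the channel of \cite{farsi}.

We write \eqref{eq:channel} in matrix form as
\[
\tilde x=\Theta x,\qquad v=T\tilde x,\qquad y=\Phi v+w.
\]
The matrices $\Theta$ and $\Phi$ are diagonal and unitary. The matrix $T$ has one Toeplitz block per subchannel and is a contraction.

\subsection{Channel Capacity}
As in \cite{farsi,yang}, capacity is defined through mutual information:
\begin{equation}\label{eq:capacity}
C(\rho)=\limsup_{n\to\infty}\frac1n\sup_{\E\|x\|^2\le n\rho}I(x;y).
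\end{equation}
All our lower bounds also hold for the lower limit.

\section{Main Results}\label{sec:results}

\subsection{Capacity Bounds}
The first two theorems compare the capacity with
\[
G(\rho)=M\log\Big(1+\frac\rho M\Big)-\frac12\sum_{i=1}^{\dt+\dr}\log(1+\rho\sigma_i^2).
\]
They are proved in Appendix~\ref{app:bounds}.

\begin{theorem}\label{th:upper}
Let $\dt=\dr=d$, let the delays $\tau_m$ be distinct integers, and let $q\ge1$ be an integer with $qd(d+2)<2M$. There is a constant $c_M$, depending only on $M$, such that for all $\rho>0$ and $\beta\in\mathbb R$,
\begin{equation}\label{eq:upper}
C(\rho)\le G(\rho)+\frac{d}{2q}\log^+\!\big(\rho\sigma^{2q+2}\big)+c_M.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:lower}
If source $i$ enters subchannel $m$ with weight $m^{\nu}$, let $\mu_i=\frac1M\sum_m m^{2\nu}$ (with $0^0=1$) and $u_i=\sigma_i\sqrt{\rho\mu_i/2}$. For all values of the channel parameters,
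\begin{equation}\label{eq:lower}
C(\rho)\ge M\log\Big(1+\frac\rho M\Big)-\sum_{i=1}^{\dt+\dr}\bigg(\arsinh u_i+\frac{u_i}{2\sqrt{1+u_i^2}}\bigg).
\end{equation}
This rate is attained by white Gaussian inputs.
\end{theorem}

Each summand in \eqref{eq:lower} is at most $\frac12\log(1+u_i^2)+2$. After enlarging $c_M$, we thus have $C\ge G-c_M$. For the EO-comb with $M\ge5$ and distinct integer delays, the choice $q=\lceil M/4\rceil-1$ gives
\begin{equation}\label{eq:gap}
|C(\rho)-G(\rho)|\le c_M\qquad\text{for all }\rho\le\sigma^{-2\lceil M/4\rceil}.
\end{equation}
In this range all four sources are paid for separately, whatever the input.

\subsection{High-SNR Capacity}
The last logarithm in \eqref{eq:upper} cannot be removed, as the next theorem shows. Its proof is in Appendix~\ref{app:hsnr}.

\begin{theorem}\label{th:prelog}
Fix $M\ge1$, $1\le\dt,\dr\le M$, the variances $\sigma_i^2$, real delays $\tau_m$, and $\beta\ne0$. As $\rho\to\infty$,
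\begin{equation}\label{eq:prelog}
C(\rho)=M\Big(1-\frac{\dt}{2M}\Big)\Big(1-\frac{\dr}{2M}\Big)\log\rho+O(\log\log\rho).
\end{equation}
This rate is attained by sending zero on all subchannels in $\dr$ out of every $2M$ time slots, and independent Gaussian symbols in the others.
\end{theorem}

A dimension count explains the formula. Suppose that a fraction $p$ of the slots is used. The launched signal has $2Mp$ real dimensions per slot, of which $\dt p$ are transmitter phase noise. Receiver phase noise leaves $2M-\dr$ dimensions observable. This suggests $\min(2Mp,\,2M-\dr)-\dt p$ useful dimensions, a number that is largest at $p=1-\dr/(2M)$. The converse shows that no input does better, including inputs with memory and with many different power levels.

The proof also shows that white Gaussian inputs have pre-log exactly $M-(\dt+\dr)/2$. For a single carrier this is zero.

\section{Numerical Results}\label{sec:num}
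We evaluate \eqref{eq:lower} for the practical EO-comb example of \cite{farsi}. It has $M=21$ and total laser and RF increment variances $\pi\cdot10^{-5}$ and $\pi\cdot10^{-8}$, which we split equally between the two ends. The table gives rates in bits per subchannel, rounded to two decimals. The capacity lies between the last two rows for every fiber length.
\begin{center}
\begin{tabular}{l|cccc}
SNR per subchannel (dB)&10&20&30&40\\\hline
Capacity without phase noise&3.46&6.66&9.97&13.29\\
Lower bound \eqref{eq:lower}&3.45&6.62&9.86&12.99
\end{tabular}
\end{center}
The noisier example of \cite{farsi} has total laser variance $\pi\cdot10^{-2}$. Even there, the range in \eqref{eq:gap} extends to about $95$ dB per subchannel. The constant $c_M$ has not been optimized or evaluated.

\section{Discussion and Conclusions}\label{sec:disc}
When all $\rho\mu_i\sigma_i^2$ are small, EEPN and walk-off cost little capacity, however long the fiber is. A large penalty in this regime is due to the choice of signaling and receiver. At high SNR the loss is fundamental. Each end of the link keeps the fraction $1-d/(2M)$ of the degrees of freedom, where $d$ is its number of sources, and the two fractions multiply. In particular, the rule $M-d/2$, proposed in \cite{farsi} for $d$ sources without dispersion, does not carry over to dispersive links.

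The results concern a linear symbol-rate model, and oversampled receivers \cite{ghozlan} may behave differently. The converse of Theorem~\ref{th:prelog} uses the algebraic tails of \eqref{eq:filter} and makes no claim about truncated filters. We have not determined whether the $\log\log\rho$ term is needed, or at which SNR empty slots begin to pay off. A single-carrier analogue of \eqref{eq:gap} also remains open.

\appendices

\section{Mathematical Preliminaries}\label{app:prelim}
We use Gibbs' inequality in the form
\begin{equation}\label{eq:gibbs}
h(\xi)+\E\log f(\xi)\le\log\textstyle\int f\qquad(f>0).
\end{equation}
The correlation between $e^{ja^{\mathrm t}_m\theta_l}$ and $e^{ja^{\mathrm t}_m\theta_{l'}}$ is at most $e^{-\sigma_1^2|l-l'|/2}$. Hence, for deterministic $c_l$,
\begin{equation}\label{eq:decor}
\E\Big|\sum_lc_le^{ja^{\mathrm t}_m\theta_l}\Big|^2\le \coth(\sigma_1^2/4)\sum_l|c_l|^2 .
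\end{equation}

\begin{definition}
For a real or complex matrix $Z$, let $\Lambda(Z)=\frac12\log\det(\Id+Z^\dagger Z)$.
\end{definition}

\begin{lemma}\label{lem:Lambda}
Let $Z$ have $N$ columns.
\begin{enumerate}
\item[(a)] $e^{2\Lambda(Z)}$ is the sum of the squared moduli of all square minors of $Z$, the empty minor being $1$. Multiplying one row or column by $t$ raises $\Lambda$ by at most $\log^+|t|$.
\item[(b)] Multiplying $Z$ on either side by a matrix of norm at most $t$ raises $\Lambda$ by at most $N\log^+t$. In particular, deleting rows or columns does not raise $\Lambda$.
\item[(c)] If the rows or the columns of $Z$ are split into $Z_1$ and $Z_2$, then $\Lambda(Z)\le\Lambda(Z_1)+\Lambda(Z_2)$. If $Z=Z_1+Z_2$, then $\Lambda(Z)\le\Lambda(Z_1)+\Lambda(Z_2)+N$.
\item[(d)] If $Z$ has rank at most $r$, then $\Lambda(Z)\le\frac r2\log(1+\|Z\|_F^2/r)\le\frac12\|Z\|_F^2$.
\item[(e)] If $Z(t)$ is a matrix polynomial, the average of $\Lambda(Z(t))$ over $|t|=1$ is at least $\Lambda(Z(0))$.
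\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part (a) follows from the Cauchy--Binet formula, and (b) and (d) by writing $\Lambda$ in terms of singular values. Part (c) follows from $\det(\Id+A+B)\le\det(\Id+A)\det(\Id+B)$ for positive semidefinite $A,B$, together with (b). For (e), let $p(t)$ be the vector of all minors. Then $\|p(t)\|\ge|p(0)^\dagger p(t)|/\|p(0)\|$, and Jensen's formula applies to the polynomial $p(0)^\dagger p(t)$.
\end{IEEEproof}

\begin{lemma}\label{lem:jac}
Let $\xi$ be a random vector with $N$ coordinates, each an angle or a real variable with all moments finite. Suppose that $\xi_i$ has a conditional density at most $1/s_i$ given all other coordinates. Let $f$ have $N'$ real components, each a polynomial of degree at most $D$ in the real coordinates and the sines and cosines of the angles. Then, for any random vector $\hat f\in\mathbb R^{N'}$,
\[
I(\xi;\hat f)\ge\E\Lambda\big(\partial f(\xi)\diag(s)\big)-\E\|\hat f-f(\xi)\|^2-c_D(N+N'),
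\]
where $\partial f$ is the Jacobian matrix and $c_D$ depends only on $D$.
\end{lemma}
\begin{IEEEproof}
Let $\iota=(\mathcal I,\mathcal J)$ be the row and column sets of a largest minor of $\partial f(\xi)\diag(s)$, with ties broken in a fixed order. It is a function of $\xi$, and $H(\iota)\le(N+N')\log2$. Put $\zeta=(\iota,\xi_{\mathcal J^c})$. By the chain rule and data processing,
\[
I(\xi;\hat f)\ge I(\xi_{\mathcal J};\hat f\mid\zeta)\ge h(f_{\mathcal I}\mid\zeta)-h(f_{\mathcal I}\mid\hat f,\zeta).
\]
By \eqref{eq:gibbs}, the last entropy is at most $\E\|\hat f-f\|^2+\frac N2\log\pi$.

Given $\zeta$, the map $\xi_{\mathcal J}\mapsto f_{\mathcal I}$ is nonsingular at $\xi_{\mathcal J}$, because the chosen minor has modulus at least one. Replace each angle by two variables on a circle. B\'ezout's theorem then shows that each value has at most $(2D)^N$ nonsingular preimages. The change-of-variables formula gives
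\[
h(f_{\mathcal I}\mid\zeta)\ge h(\xi_{\mathcal J}\mid\zeta)+\E\log|\det\partial_{\mathcal J}f_{\mathcal I}|-N\log(2D).
\]
For a fixed set $\mathcal J$, the hypothesis and the chain rule bound the density of $\xi_{\mathcal J}$ given $\xi_{\mathcal J^c}$ by $\prod_{i\in\mathcal J}s_i^{-1}$. Conditioning on a value of $\iota$ divides this bound by the conditional probability of that value. Convexity of $p\log p$ therefore yields
\[
h(\xi_{\mathcal J}\mid\zeta)\ge\E\sum_{i\in\mathcal J}\log s_i-H(\iota).
\]
Finally, by Lemma~\ref{lem:Lambda}(a), the logarithm of the largest minor is at least $\Lambda-(N+N')\log2$.
\end{IEEEproof}

The phases of source $i$ satisfy the density hypothesis with $s=\sigma_i$. Indeed, condition on all other phases and on the real sum of the two adjacent increments. The remaining phase is wrapped Gaussian with variance $\sigma_i^2/2$, or $\sigma_i^2$ at an end of the block. Its density is at most $1/(\sigma_i\sqrt\pi)+1/(2\pi)\le1/\sigma_i$.

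\begin{definition}
The \emph{cyclic channel} of length $n$ is obtained by replacing the $m$th block of $T$ with the unitary circulant matrix $U_m$ that has eigenvalue $H_m(\omega)$ on $(e^{j\omega k})_k$, for $\omega\in\frac{2\pi}n\mathbb Z\cap[-\pi,\pi)$.
\end{definition}

\begin{lemma}\label{lem:cyclic}
The capacity $C(\rho)$ is at most the quantity \eqref{eq:capacity} for the cyclic channel. For inputs with independent zero-mean entries of variance at most $\rho$, the mutual informations of the two channels differ by $o(n)$.
\end{lemma}
\begin{IEEEproof}
We use \cite[Cor.~4]{pw}. If $z,z'\in\mathbb C^N$ are independent of $w\sim\CN(0,\Id)$ and have mean squared norms at most $E$, then
\begin{equation}\label{eq:pw}
|h(z+w)-h(z'+w)|\le c\,(N+E)^{1/2}(\E\|z-z'\|^2)^{1/2}
\end{equation}
for an absolute constant $c$.

Each cyclic tap converges to $h_m[k]$ as the length grows, and both filters have unit energy. Thus, for every $\epsilon>0$ there is $K$ such that, for large lengths, both filters have energy at most $\epsilon$ outside the taps $|k|\le K$, and their difference has energy at most $\epsilon$ on these taps.

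Pad an input of length $n$ with $\lceil\sqrt n\rceil$ zeros, send it over the cyclic channel, and keep the first $n$ outputs. Each column of the resulting filter matrix differs from that of $T$ by $O(\epsilon)$ in squared norm. By \eqref{eq:decor}, the noiseless outputs differ by $O(\epsilon)\|x\|^2$ in mean square given $x$. Applying \eqref{eq:pw} to $h(y)$ and $h(y|x)$ shows that the mutual informations differ by $O(\sqrt\epsilon\,n)$. This proves the first claim.

Without padding, the same column bound holds except at $2K$ time indices. Under the variance assumption, these contribute a bounded mean square error. The second claim follows from \eqref{eq:pw} in the same way.
\end{IEEEproof}

\section{Proof of Capacity Upper and Lower Bounds}\label{app:bounds}
By Lemma~\ref{lem:cyclic}, both proofs may use the cyclic channel. Both start from
\begin{equation}\label{eq:basic}
I(x;y)=h(y)-h(w)-I(\theta,\phi;y\mid x).
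\end{equation}

\subsection{Proof of Theorem~\ref{th:upper} (Upper Bound)}
For $\rho<1$ the claim follows from $C(\rho)\le M\log(1+\rho/M)$, so let $\rho\ge1$. In this proof the constants in $O(n)$ depend only on $M$. Write $a_m=a_m^{\mathrm t}=a_m^{\mathrm r}$ and $N=2dn$. For a phase perturbation $\delta=(\dot\theta,\dot\phi)\in\mathbb R^N$, define
\[
B_m(\delta)=U_m\diag(a_m\dot\theta_k)_kU_m^\dagger+\diag(a_m\dot\phi_k)_k .
\]
Let $J(v)$ be the real $2Mn\times N$ matrix of the map $\delta\mapsto(B_m(\delta)v_m)_m$. Up to an orthogonal factor on the left, it is the Jacobian of $\Phi v$ with respect to $(\theta,\phi)$. It is real-linear in $v$, and $\|J(v)\|_F^2=O(\|v\|^2)$.

A transmitter could gain by choosing signals for which $J(v)$ is nearly singular. The next lemma shows that such signals are rare.

\begin{lemma}\label{lem:moment}
Let $g\sim\CN(0,\Id_{Mn})$, $\lambda\ge1$, and $n>\tau_*=\max|\tau_m-\tau_{m'}|$. Under the assumptions of Theorem~\ref{th:upper},
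\[
\log\E\, e^{-q\Lambda(\lambda J(g))}\le-q(N-d\tau_*)\log\lambda+O(n).
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:moment}.\end{IEEEproof}

For a matrix $J$ with singular values $s_1,\dots,s_N$ and $\lambda\ge1$, put
\[
\Delta_\lambda(J)=\sum_{i=1}^N\min\{\log\lambda,\ \log^+(1/s_i)\}.
\]
Considering each singular value separately gives
\begin{equation}\label{eq:Delta}
\Delta_\lambda(J)\le q\Delta_{\lambda^{1/q}}(J),\qquad \Delta_\lambda(J)\le N\log\lambda-\Lambda(\lambda J)+\Lambda(J)+N.
\end{equation}
Moreover, if $\Gamma$ is diagonal with entries in $[0,\lambda]$, then
\begin{equation}\label{eq:Gamma}
\Lambda(J\Gamma)\ge\Lambda(\Gamma)-\Delta_\lambda(J)-N.
\end{equation}
To see this, let $Q$ be $J^\dagger J$ with its eigenvalues clipped to $[\lambda^{-2},1]$. Then $\Id+\Gamma Q\Gamma\preceq2(\Id+\Gamma J^\dagger J\Gamma)$, and
\[
\det(\Id+\Gamma Q\Gamma)=\det Q\,\det(Q^{-1}+\Gamma^2)\ge e^{-2\Delta_\lambda(J)}\det(\Id+\Gamma^2).
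\]

Now let $\Gamma$ have the entry $\sigma_i\sqrt\rho$ on the coordinates of source $i$. Set $\lambda=\max(1,\sigma\sqrt\rho)$, $\lambda_0=\lambda^{1/q}$, and $v^\circ=v/\sqrt\rho$. Lemma~\ref{lem:jac}, applied for each $x$, gives $I(\theta,\phi;y|x)\ge\E\Lambda(J(v^\circ)\Gamma)-O(n)$. Also $\E\Lambda(J(v^\circ))=O(n)$ by Lemma~\ref{lem:Lambda}(d). With \eqref{eq:Delta} and \eqref{eq:Gamma}, we obtain
\begin{equation}\label{eq:penalty}
I(\theta,\phi;y\mid x)\ge\Lambda(\Gamma)-qN\log\lambda_0+q\,\E\Lambda(\lambda_0J(v^\circ))-O(n).
\end{equation}

Quantize the unwrapped receiver phases as $\hat\phi=\lfloor\lambda_0\phi\rfloor/\lambda_0$. The increments of $\lfloor\lambda_0\phi\rfloor$ are integers with mean modulus at most $\sigma\lambda_0+1$. Hence
\[
H(\hat\phi)\le dn\log^+(\sigma\lambda_0)+O(n)+o(n).
\]
Let $\hat v=\hat\Phi^\dagger y/\sqrt\rho$, where $\hat\Phi$ is built from $\hat\phi$. Then
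\begin{equation}\label{eq:hy}
h(y)\le H(\hat\phi)+Mn\log\rho+h(\hat v).
\end{equation}
Since $\lambda_0\le\sqrt\rho$, we have $\E\|\hat v-v^\circ\|^2=O(n/\lambda_0^2)$. By Lemma~\ref{lem:Lambda}(c) and (d), we may therefore replace $v^\circ$ by $\hat v$ in \eqref{eq:penalty}.

Apply \eqref{eq:gibbs} with $f(z)=\exp(-\|z\|^2-q\Lambda(\lambda_0J(z)))$. As $\E\|\hat v\|^2=O(n)$, Lemma~\ref{lem:moment} gives
\[
h(\hat v)-q\,\E\Lambda(\lambda_0J(\hat v))\le-qN\log\lambda_0+O(n)+o(n).
\]
Combining this with \eqref{eq:basic}, \eqref{eq:penalty} and \eqref{eq:hy} yields
\[
I(x;y)\le Mn\log\rho-\Lambda(\Gamma)+dn\log^+(\sigma\lambda_0)+O(n)+o(n),
\]
uniformly over the input. Here $\Lambda(\Gamma)=\frac n2\sum_i\log(1+\rho\sigma_i^2)$ and $\log^+(\sigma\lambda_0)=\frac1{2q}\log^+(\rho\sigma^{2q+2})$. This proves \eqref{eq:upper}.

\subsection{Proof of Theorem~\ref{th:lower} (Lower Bound)}
Write $\psi=(\theta,\phi)$ and $y=W_\psi x+w$. Let $\hat\psi$ be an estimate of $\psi$ such that $(\psi,\hat\psi)$ is independent of $(x,w)$. Comparing the law of $y$ with $\CN(W_{\hat\psi}x,\Id)$ gives
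\begin{equation}\label{eq:test}
I(\psi;y\mid x)\le I(\psi;\hat\psi)+I(\psi;y\mid x,\hat\psi)\le I(\psi;\hat\psi)+\E\|(W_\psi-W_{\hat\psi})x\|^2.
\end{equation}
Let $x$ have independent $\CN(0,\rho/M)$ entries. Then $h(y)-h(w)=Mn\log(1+\rho/M)$.

For each source, quantize the initial phase to the midpoints of $n$ equal cells. This contributes $o(n)$ to both terms in \eqref{eq:test}. The rest of source $i$ is a Gaussian random walk. Its covariance has the eigenvalues $\sigma_i^2/(4\sin^2(\omega_k/2))$, where $\omega_k=(2k-1)\pi/(2n-1)$ and $1\le k<n$; cf.\ \cite{berger}. Observe the walk in white Gaussian noise of variance $1/(2\rho\mu_i)$ and take the conditional mean. Per symbol, the mutual information and the mean square error tend to
\[
\frac1{2\pi}\int_0^\pi\log\Big(1+\frac{u_i^2}{\sin^2(\omega/2)}\Big)d\omega=\arsinh u_i,\qquad D_i=\frac1{2\rho\mu_i}\,\frac{u_i}{\sqrt{1+u_i^2}}.
\]
The errors of different sources are independent and centered, and the rows and columns of $U_m$ have unit norm. Since $|e^{jt}-1|\le|t|$, the last term of \eqref{eq:test} is at most $n\rho\sum_i\mu_iD_i+o(n)$. Substitution into \eqref{eq:basic} proves \eqref{eq:lower}.

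\section{High-SNR Capacity Bounds}\label{app:hsnr}
In this appendix and in the proofs of its lemmas, constants may depend on the channel parameters, but not on $\rho$, $n$, or the input. We take $\rho$ large, and then $n$ large in terms of $\rho$.

\subsection{Proof of Theorem~\ref{th:prelog} (Upper Bound)}
Here we work with \eqref{eq:channel} itself. Define
\[
S_d(x)=\sum_{k=1}^n\ \max_{|\mathcal M|=d}\ \sum_{m\in\mathcal M}\frac12\log(1+|x_{k,m}|^2).
\]
The power constraint and Jensen's inequality give $\E S_d(x)\le\frac{dn}2\log(1+\rho)$. The first lemma concerns phase noise at one end only.

\begin{lemma}\label{lem:oneside}
Let $z=\Psi x+w$, where $(\Psi,d)$ is $(\Theta,\dt)$ or $(\Phi,\dr)$, and where $x$ is independent of $(\Psi,w)$ with $\E\|x\|^2\le n\rho$. Then
\[
I(x;z)\le\Big(\frac{2M}d-1\Big)\E S_d(x)+O(n\log\log\rho).
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:oneside}.\end{IEEEproof}

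The second lemma is the core of the converse. It says that the transmitter phase noise remains visible at the output, despite the receiver phase noise.

\begin{lemma}\label{lem:key}
If $\beta\ne0$, every input with $\E\|x\|^2\le n\rho$ satisfies
\[
I(\theta;y\mid x)\ge\E S_{\dt}(x)-O(n\log\log\rho).
\]
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:key}.\end{IEEEproof}

Since $T$ is a contraction, $y$ is a degraded version of $\Theta x+w$. Lemma~\ref{lem:oneside} gives
\begin{equation}\label{eq:first}
I(x;y)\le\Big(\frac{2M}{\dt}-1\Big)\E S_{\dt}(x)+O(n\log\log\rho).
\end{equation}
On the other hand, $I(x;y)=I(v;y)-I(\theta;y|x)$. Apply Lemma~\ref{lem:oneside} to $I(v;y)$ and Lemma~\ref{lem:key} to $I(\theta;y|x)$. This gives
\begin{equation}\label{eq:second}
I(x;y)\le n\Big(M-\frac{\dr}2\Big)\log\rho-\E S_{\dt}(x)+O(n\log\log\rho).
\end{equation}
Average \eqref{eq:first} and \eqref{eq:second} with weights $\dt/(2M)$ and $1-\dt/(2M)$. The term $\E S_{\dt}(x)$ cancels, and the upper bound in \eqref{eq:prelog} follows.

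For white Gaussian inputs, $\E S_{\dt}(x)=\frac{\dt n}2\log\rho+O(n)$. Thus \eqref{eq:second} and Theorem~\ref{th:lower} show that their pre-log is $M-(\dt+\dr)/2$.

\subsection{Proof of Theorem~\ref{th:prelog} (Lower Bound)}
Put $P=2M$, $L=P\lceil\log\rho\rceil$, and $\lambda=\sqrt{\rho/M}$. By discarding fewer than $L$ slots, we may assume that $L$ divides $n$. By Lemma~\ref{lem:cyclic}, we may use the cyclic channel.

Call time $k$ \emph{silent} if $k\bmod P\in\{0,\dots,\dr-1\}$, and \emph{active} otherwise. Send zero at silent times and independent $\CN(0,\lambda^2)$ symbols at active times. Then $\tilde x=\lambda g$, where $g$ is standard complex Gaussian on the active coordinates and independent of $\phi$.

Quantize all receiver phases, and the transmitter phases at active times, with step $\rho^{-1/2}$. Then \eqref{eq:test} gives
\begin{equation}\label{eq:nuisance}
I(\theta,\phi;y\mid x)\le\frac n2\Big(\dr+\dt\Big(1-\frac{\dr}{2M}\Big)\Big)\log\rho+O(n).
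\end{equation}
By \eqref{eq:basic} and \eqref{eq:nuisance}, it remains to prove
\begin{equation}\label{eq:goal}
h(y)-h(w)=I(g,\phi;y)\ge2Mn\log\lambda-O(n\log L).
\end{equation}

Let $K_m$ consist of the rows of $U_m^\dagger$ at silent times, and let $A_m$ be the matrix of $\phi\mapsto(a_m^{\mathrm r}\phi_k)_k$. Define $F(g,g')$ by stacking the $P$ blocks
\[
K_m\diag(U_mg_m)A_m\quad\text{(block $m$)},\qquad \bar K_m\diag(\bar U_mg'_m)A_m\quad\text{(block $M+m$)}.
\]
Consider the real Jacobian of $(g,\phi)\mapsto\Phi v$, and apply $U_m^\dagger\Phi_m^\dagger$ to the rows of subchannel $m$. The result is block triangular. One diagonal block is $\lambda\Id$, of size $(2M-\dr)n$. The other is unitarily equivalent to $\lambda F(g,\bar g)/\sqrt2$. Lemmas~\ref{lem:Lambda}(a) and \ref{lem:jac} give
\begin{equation}\label{eq:triang}
I(g,\phi;y)\ge(2M-\dr)n\log\lambda+\E\Lambda(\lambda F(g,\bar g))-O(n).
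\end{equation}

We will replace $g$ and $\bar g$ by two independent signals whose filtered versions have prescribed supports. For a set $\cS$ of residues modulo $P$, let $K_m[\cS]$ consist of the columns of $K_m$ with residue in $\cS$.

\begin{lemma}\label{lem:signals}
Let $\beta\neq0$. There are positive constants $c,p,k_0$ such that the following holds for each $m$, each $\cS$ with $|\cS|=\dr$, and all large multiples $n$ of $L$.
\begin{enumerate}
\item[(a)] $\Lambda(\lambda K_m[\cS])\ge(\dr n/P)\log\lambda-O(n)$.
\item[(b)] There is a circularly symmetric Gaussian vector $\gamma\in\mathbb C^n$, zero at silent times and with covariance at most $\Id/2$, with the following property. For each $k$ at distance at least $k_0$ from $L\mathbb Z$, the entry $(U_m\gamma)_k$ is zero if $k\bmod P\notin\cS$, and has variance at least $cL^{-p}$ otherwise.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}See Appendix~\ref{app:signals}.\end{IEEEproof}

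For $0\le i<P$, let $\cS_i=\{i,\dots,i+\dr-1\}$ modulo $P$. For each subchannel $m$, take $\gamma_m$ and $\gamma'_m$ from Lemma~\ref{lem:signals}(b) with the sets $\cS_m$ and $\cS_{M+m}$, all independently. Choose an independent circularly symmetric Gaussian vector $\eta$ such that $\gamma+\eta+\gamma'$ has the law of $g$. For each $|t|=1$, the vector $g_t=\gamma+t\eta+t^2\gamma'$ has this law as well. Multiplying the last $M$ blocks of $F(g_t,\bar g_t)$ by $t^2$ does not change $\Lambda$ and gives
\[
F\big(\gamma+t\eta+t^2\gamma',\ t^2\bar\gamma+t\bar\eta+\bar\gamma'\big).
\]
This is a polynomial in $t$. Lemma~\ref{lem:Lambda}(e) therefore yields
\begin{equation}\label{eq:decouple}
\E\Lambda(\lambda F(g,\bar g))\ge\E\Lambda(\lambda F(\gamma,\bar\gamma')).
\end{equation}

Delete from $F(\gamma,\bar\gamma')$ the columns of the $O(n/L)$ times at distance less than $k_0$ from $L\mathbb Z$. Each remaining time $k$ appears in exactly the $\dr$ blocks $i$ with $k\bmod P\in\cS_i$. These indices are cyclically consecutive, so their subchannels $m=i\bmod M$ are distinct. We can thus use the corresponding values $a^{\mathrm r}_m\phi_k$ as coordinates for $\phi_k$, at a cost of $O(n)$ by Lemma~\ref{lem:Lambda}(b).

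In these coordinates the matrix is block diagonal. Up to conjugation, block $i$ is $K_m[\cS_i]$ with $O(n/L)$ columns deleted and the others multiplied by Gaussian variables of variance at least $cL^{-p}$. By Lemma~\ref{lem:Lambda}(a), removing these multipliers costs $O(n\log L)$ in expectation. By Lemma~\ref{lem:Lambda}(c), restoring the deleted columns costs $O(n/L)\log(1+\lambda^2)=O(n)$. Summing Lemma~\ref{lem:signals}(a) over the $P$ blocks gives
\[
\E\Lambda(\lambda F(\gamma,\bar\gamma'))\ge\dr n\log\lambda-O(n\log L).
\]
With \eqref{eq:triang} and \eqref{eq:decouple}, this proves \eqref{eq:goal} and completes the proof of Theorem~\ref{th:prelog}.

\section{Proof of Lemmas Needed in Theorems~\ref{th:upper} and \ref{th:prelog}}\label{app:lemmas}

\subsection{Proof of Lemma~\ref{lem:moment}}\label{app:moment}
Let $\delta^1,\dots,\delta^q$ be independent $\mathcal N(0,\Id_N/2)$ vectors. We have $e^{-\Lambda(\lambda J)}=\E e^{-\lambda^2\|J\delta^1\|^2}$. Integrating first over $g$ gives
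\[
\E\,e^{-q\Lambda(\lambda J(g))}=\E\exp\Big(-2\sum_m\Lambda_m\Big),
\]
where $\Lambda_m$ is $\Lambda$ of the vertical stack of $\lambda B_m(\delta^1),\dots,\lambda B_m(\delta^q)$. Since the delays are integers, $U_m$ is a common circulant matrix $U$ times a cyclic shift by $\tau_m$. Hence $B_m$ may be replaced by
\begin{equation}\label{eq:Bprime}
B'_m=U_m^\dagger B_mU_m=\diag(a_m\dot\theta_k)_k+U^\dagger\diag(a_m\dot\phi_{k+\tau_m})_kU .
\end{equation}
From now on, $a_m\dot\theta_k$ and $a_m\dot\phi_k$ denote vectors in $\mathbb R^q$, with one entry for each copy of $\delta$.

\emph{Reduction to $2d$ subchannels.}
Choose $2d$ subchannels uniformly at random and split them into the $d$ with smaller delays and the $d$ with larger delays. By a fair coin, name one half $\cA$ and the other $\cB$. Put
\[
V=(d+1)\sum_{m\in\cA}\Lambda_m+\sum_{m\in\cB}\Lambda_m,\qquad \kappa=\frac{2M}{d(d+2)}>q.
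\]
The average of $\kappa V$ over these choices is $2\sum_m\Lambda_m$. By convexity, it suffices to bound $\E e^{-\kappa V}$ for each fixed choice. We will use that, for all $z\in\mathbb C^q$,
\begin{equation}\label{eq:integral}
\int_{\mathbb R^q}(1+\|\lambda u-z\|^2)^{-\kappa/2}du=O(\lambda^{-q}),
\end{equation}
which holds because $\kappa>q$.

\emph{Transmitter phases.}
Fix $m\in\cA$ and write $\vol(X)=\det(X^\dagger X)^{1/2}$. Stack $\Id$ and the $q$ matrices $\lambda B'_m$. Let $X_l$ keep the first $l$ columns, and the first $l$ rows of each of the $q+1$ blocks. Then $\vol(X_n)=e^{\Lambda_m}$, and after reordering rows,
\[
X_l=\begin{pmatrix}X_{l-1}&b\\ E&u\end{pmatrix},\qquad u\in\mathbb C^{q+1}.
\]
Only $u$ depends on $\dot\theta_l$. Its first entry is $1$, and its other entries are $\lambda a_m\dot\theta_l$ plus a function of $\dot\phi$. The first row of $E$ is zero.

Let $u'=u-E(X_{l-1}^\dagger X_{l-1})^{-1}X_{l-1}^\dagger b$. Project the upper rows of $X_l$ onto the range of $X_{l-1}$, and the lower rows onto $u'$. This does not increase the volume, and the Schur complement formula gives $\vol(X_l)\ge\vol(X_{l-1})\|u'\|$. Consequently,
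\[
e^{2\Lambda_m}\ge\prod_{l=1}^n\big(1+\|\lambda a_m\dot\theta_l-z_{l,m}\|^2\big),
\]
where $z_{l,m}$ depends only on $\dot\phi$ and $\dot\theta_1,\dots,\dot\theta_{l-1}$. The vector $(a_m\dot\theta_l)_{m\in\cA}$ has a bounded density. Integrating with \eqref{eq:integral} in the order $l=n,\dots,1$, we get
\begin{equation}\label{eq:txint}
\E\Big[e^{-\kappa\sum_{m\in\cA}\Lambda_m}\,\Big|\,\dot\phi\Big]\le e^{O(n)}\lambda^{-qdn}.
\end{equation}

\emph{Receiver phases.}
For $m\in\cB$, write $a_m=\sum_{m'\in\cA}\alpha_{mm'}a_{m'}$. In $B'_m-\sum_{m'}\alpha_{mm'}B'_{m'}$, the first term of \eqref{eq:Bprime} cancels. What remains is conjugate by $U$ to a diagonal matrix whose entries, up to a cyclic shift, are
\[
\eta_{k,m}=a_m\dot\phi_k-\sum_{m'\in\cA}\alpha_{mm'}a_{m'}\dot\phi_{k-\tau_m+\tau_{m'}}.
\]
Apply Lemma~\ref{lem:Lambda}(b) and (c) and sum over $m\in\cB$. This gives
\begin{equation}\label{eq:eta}
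V-\sum_{m\in\cA}\Lambda_m\ge\frac12\sum_{k}\sum_{m\in\cB}\log(1+\lambda^2\|\eta_{k,m}\|^2)-O(n).
\end{equation}
Suppose that $\cB$ has the larger delays; otherwise reverse time. For $k>\tau_*$, the sum in $\eta_{k,m}$ involves only times before $k$. Drop the terms with $k\le\tau_*$ from \eqref{eq:eta}. Using \eqref{eq:txint}, and then \eqref{eq:integral} in the order $k=n,\dots,\tau_*+1$, we obtain
\[
\E e^{-\kappa V}\le e^{O(n)}\lambda^{-qdn}\lambda^{-qd(n-\tau_*)}.
\]
This is the claim.

\subsection{Proof of Lemma~\ref{lem:oneside}}\label{app:oneside}
Let $r_{k,m}=\lceil\frac12\log(1+|x_{k,m}|^2)\rceil$. Given $r_{k,m}$, the mean of $|z_{k,m}|^2$ is at most $e^{2r_{k,m}}$. Also $H(r_{k,m})\le1+\log(1+\E r_{k,m})$, and the average of $\E r_{k,m}$ is $O(\log\rho)$. Therefore
\[
h(z)-h(w)\le\sum_{k,m}\big(2\E r_{k,m}+H(r_{k,m})\big)\le\frac{2M}d\,\E S_d(x)+O(n\log\log\rho).
\]
The Jacobian of $\Psi x$ with respect to the phases is block diagonal in time. Block $k$ has the singular values of the matrix with rows $x_{k,m}a_m$, where $a_m=(1,m,\dots,m^{d-1})$. Keep the $d$ rows with the largest $|x_{k,m}|$, and invert the corresponding Vandermonde matrix. By Lemma~\ref{lem:Lambda}(b),
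\begin{equation}\label{eq:top}
\sum_k\Lambda\big((x_{k,m}a_m)_m\big)\ge S_d(x)-O(n).
\end{equation}
Lemma~\ref{lem:jac} now gives $h(z|x)-h(w)\ge\E S_d(x)-O(n)$. Subtracting the two bounds proves the lemma.

\subsection{Proof of Lemma~\ref{lem:key}}\label{app:key}
Integration by parts in \eqref{eq:filter} gives, with $\kappa=k-\tau_m$,
\[
h_m[k]=e^{j\beta\pi^2}\Big(\frac{\sin\pi\kappa}{\pi\kappa}+\frac{2j\beta\cos\pi\kappa}{\kappa^2}\Big)+O(|\kappa|^{-3}).
\]
Let $p_m=2$ if $\tau_m$ is an integer, and $p_m=1$ otherwise. Then $|h_m[k]|(1+|k|)^{p_m}$ is bounded above for all $k$. It is bounded away from zero for $|k|\ge k_1$, where $k_1$ is a constant. We condition on $x$ until the last step.

\emph{Step 1: keeping only the output magnitudes.}
Define
\[
b_{k,m}^2=1+\sum_l(1+|k-l|)^{-2p_m}|x_{l,m}|^2,\qquad f_{k,m}=\frac{|v_{k,m}|^2}{b_{k,m}},\qquad\hat f_{k,m}=\frac{|y_{k,m}|^2}{b_{k,m}}.
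\]
By \eqref{eq:decor}, $\E(\hat f_{k,m}-f_{k,m})^2=(2\E|v_{k,m}|^2+2)/b_{k,m}^2=O(1)$. Each $f_{k,m}$ is a trigonometric polynomial in $\theta$ of bounded degree. Lemma~\ref{lem:jac} gives
\begin{equation}\label{eq:step1}
I(\theta;y\mid x)\ge\E\Lambda(\partial f)-O(n),
\end{equation}
where
\begin{equation}\label{eq:df}
\frac{\partial f_{k,m}}{\partial\theta_l}=\frac{j}{b_{k,m}}\Big(\bar v_{k,m}\,h_m[k-l]\tilde x_{l,m}-v_{k,m}\,\overline{h_m[k-l]\tilde x_{l,m}}\Big)a_m^{\mathrm t}.
\end{equation}

\emph{Step 2: a sparse reference set.}
A wrapped Gaussian density is bounded above and away from zero. It is therefore a mixture of the uniform density, with some weight $\epsilon>0$, and another density bounded above and away from zero. Generate the increments of the laser phase from this mixture, and cut the time axis at each uniform increment. This divides $\{1,\dots,n\}$ into \emph{segments}. Given the cuts, two facts hold.
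\begin{enumerate}
\item[(i)] Adding a constant to the laser phase on a union of segments preserves the law of $\theta$.
\item[(ii)] Given also the laser phases at the times of one parity, those at the other times are independent and have uniformly bounded densities.
\end{enumerate}
The first holds because only uniform increments and the uniform initial phase are shifted. The second follows from the Markov property and the bounds on the increment densities.

Divide time also into consecutive windows of length $L=\lceil\log\rho\rceil$, the last possibly shorter. In each window and for each $m$, choose a time that maximizes $|x_{l,m}|$, and call it a \emph{peak} of subchannel $m$. Let $\cR$ be the union of the segments that contain a peak of some subchannel. The segment containing a given time has mean length at most $2/\epsilon$. Hence $\E|\cR|=O(n/L)$.

\emph{Step 3: rotation against the reference.}
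Write $v=v'+v''$, where $v'$ is the contribution of the inputs at times in $\cR$. Let $Z$ be block diagonal in time, with block $l$ having the rows $\tilde x_{l,m}a_m^{\mathrm t}$. Let $Z''$ keep the columns of $Z$ at times outside $\cR$.

Keep only the columns $l\notin\cR$ in \eqref{eq:df}. For $|t|=1$, add $\arg t$ to the laser phase outside $\cR$. This replaces $v$ by $v'+tv''$ and $\tilde x_{l,m}$ by $t\tilde x_{l,m}$. The matrix becomes $tY_1+Y_0+t^{-1}Y_{-1}$, with
\[
Y_1=j\diag(\bar v'_{k,m}/b_{k,m})\,TZ''.
\]
Divide by $t$ and apply Lemma~\ref{lem:Lambda}(e) in the variable $1/t$. By (i),
\begin{equation}\label{eq:step3}
\E\Lambda(\partial f)\ge\E\Lambda(Y_1).
\end{equation}

\emph{Step 4: the reference is rarely small.}
Call a row $(k,m)$ \emph{near} if $k$ is at distance less than $k_1$ from a peak of subchannel $m$. Call any other row \emph{weak} if $b_{k,m}^2<2$, and \emph{good} otherwise. Fix a good row and the cuts, and let
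\[
r^2=\sum_{l\in\cR}|h_m[k-l]x_{l,m}|^2.
\]
If $l^*$ is the peak in the window of $l$, then $1+|k-l^*|\le L(1+|k-l|)$. All peaks belong to $\cR$ and $p_m\le2$, so the lower bound on $|h_m|$ gives
\begin{equation}\label{eq:br}
b_{k,m}^2=O(L^5r^2).
\end{equation}

One parity class of $\cR$ contributes an amount $r_1^2\ge r^2/2$ to $r^2$. Condition on all phases except the laser phases in that class. By (ii),
\[
\xi=\frac{\operatorname{Re}v'_{k,m}}{r_1}=\text{const}+\sum_lc_l\cos\chi_l,\qquad\sum_lc_l^2=1,
\]
where the $\chi_l$ are independent angles with densities bounded by a constant $K$. We have $h(\cos\chi_l)\ge-\log(2K)+\E\log|\sin\chi_l|\ge-O(1)$. The entropy power inequality gives $h(\xi)\ge-O(1)$. The variance of $\xi$ is at most one. Applying \eqref{eq:gibbs} to $s\mapsto\max(1,|s|^{-1/2})e^{-(s-\E\xi)^2}$ yields
\[
\tfrac12\E\log^+(1/|\xi|)\le1+\log(4+\sqrt\pi)-h(\xi)=O(1).
\]
Together with \eqref{eq:br}, this shows that $\E\log^+(b_{k,m}/|v'_{k,m}|)=O(\log L)$. By Lemma~\ref{lem:Lambda}(a) and (b),
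\begin{equation}\label{eq:step4}
\E\Lambda(Y_1)\ge\E\Lambda\big((TZ'')_{\rm good}\big)-O(n\log L),
\end{equation}
where the subscript selects the good rows.

\emph{Step 5: restoring the deleted parts.}
We now average over $x$ as well. The eigenvalues of $T^\dagger T$ are at most one and sum to $Mn-o(n)$. Let $\Pi$ project onto the eigenvectors with eigenvalue below $1/4$. Its rank is $o(n)$, and hence at most $n/L$ for large $n$. Since $\Id-\Pi\preceq4T^\dagger T$, Lemma~\ref{lem:Lambda}(b) and (c) give
\[
\Lambda(Z)\le\Lambda(\Pi Z)+\Lambda(TZ)+O(n).
\]
Split $TZ$ into its columns at times in $\cR$ and the near, weak and good rows of $TZ''$. Each weak row has norm $O(1)$, so the weak rows contribute $O(n)$ by Lemma~\ref{lem:Lambda}(d).

The matrix $\Pi Z$, the columns in $\cR$, and the near rows each have mean rank $O(n/L)$ and mean squared Frobenius norm $O(n\rho)$. The function $(r,E)\mapsto r\log(1+E/r)$ is concave and increasing in both variables. By Lemma~\ref{lem:Lambda}(d), each of these three parts contributes at most $O\big((n/L)\log(1+\rho L)\big)=O(n)$. Therefore, by \eqref{eq:top},
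\[
\E\Lambda\big((TZ'')_{\rm good}\big)\ge\E\Lambda(Z)-O(n)\ge\E S_{\dt}(x)-O(n).
\]
Combining this with \eqref{eq:step1}, \eqref{eq:step3} and \eqref{eq:step4} proves the lemma.

\subsection{Proof of Lemma~\ref{lem:signals}}\label{app:signals}
Let $\Omega=[-\pi,-\pi+2\pi/P)$, $\Omega_n=\Omega\cap\frac{2\pi}n\mathbb Z$, and $\zeta=e^{2\pi j/P}$. For $\omega\in\Omega_n$, the signals $k\mapsto e^{j\omega k}f_{k\bmod P}$ with $f\in\mathbb C^P$ form a subspace. These $n/P$ subspaces are orthogonal and span $\mathbb C^n$. They are invariant under $U_m$ and under restriction to residue classes.

We have $\bar H_m(\omega+2\pi r/P)=\bar H_m(\omega)c_rz^r$, where $z=z(\omega)=e^{-4\pi j\beta\omega/P}$ and the $c_r$ are constants of modulus one. Thus, on the subspace of $\omega$, the matrix $K_m$ acts as $\bar H_m(\omega)\tilde K(z)$, where
\[
\tilde K(z)_{s,s'}=\frac1P\sum_{r=0}^{P-1}\zeta^{rs}c_rz^r\zeta^{-rs'},\qquad0\le s<\dr,\quad0\le s'<P.
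\]
Expand a $\dr\times\dr$ minor of $\tilde K(z)$ by the Cauchy--Binet formula. The lowest power of $z$ is $z^{\dr(\dr-1)/2}$, and it comes only from $r\in\{0,\dots,\dr-1\}$. Its coefficient is a nonzero multiple of a product of two Vandermonde determinants with distinct nodes. Hence all these minors are nonzero polynomials with the same order of vanishing at $z=0$.

\emph{Part (a).}
Since $\beta\ne0$, the function $\det\tilde K(z(\omega))[\cS]$ is entire and not identically zero. The logarithm of its modulus is therefore integrable on $\Omega$. As $n\to\infty$,
\[
\frac1n\Lambda(\lambda K_m[\cS])\to\frac1{2\pi}\int_\Omega\Lambda\big(\lambda\tilde K[\cS]\big)d\omega\ge\frac{\dr}P\log\lambda+\frac1{2\pi}\int_\Omega\log\big|\det\tilde K[\cS]\big|\,d\omega .
\]

\emph{Part (b).}
Fix a residue $s_0\notin\cS$. Let $R(z)\in\mathbb C^P$ solve $\tilde K(z)R(z)=0$, with $R_{s_0}=1$ and $R_s=0$ outside $\cS\cup\{s_0\}$. By Cramer's rule, each $R_s$ with $s\in\cS$ is a ratio of two minors, up to sign. It is thus a rational function with $R_s(0)\ne0,\infty$.

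Choose a nonzero polynomial $Q(\omega)$ in $e^{jP\omega}$ whose zeros cancel the finitely many poles of $R(z(\omega))$ on the closure of $\Omega$. Define
\[
u_k=\frac Pn\sum_{\omega\in\Omega_n}Q(\omega)R_{k\bmod P}(z(\omega))\,e^{j\omega(k-s_0)}.
\]
Then $K_mu=0$, and the discrete Fourier transform of $u$ is bounded uniformly in $n$. On the residue class $s_0$, the entries of $u$ are the coefficients of $Q$. Hence, outside the classes in $\cS$, the vector $u$ is supported within a bounded cyclic distance of $0$.

For $s\in\cS$ and a fixed integer $\nu$,
\begin{equation}\label{eq:coef}
\lim_{n\to\infty}u_{s+P\nu}=\frac P{2\pi}\int_\Omega\Psi_s(\omega)e^{jP\nu\omega}d\omega,\qquad\Psi_s(\omega)=Q(\omega)R_s(z(\omega))e^{j\omega(s-s_0)}.
\end{equation}
The function $\Psi_s$ is meromorphic on $\mathbb C$ and analytic on the closure of $\Omega$. Suppose that its derivatives of all orders, including order zero, agreed at the two endpoints. Then it would have period $2\pi/P$, so that
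\[
\zeta^{s-s_0}R_s\big(z(\omega+2\pi/P)\big)=R_s(z(\omega))\qquad\text{on }\mathbb C.
\]
Letting $\beta\operatorname{Im}\omega\to-\infty$ sends $z$ to $0$ and gives $\zeta^{s-s_0}=1$, which is false. So some derivative differs at the endpoints. Repeated integration by parts shows that the modulus of \eqref{eq:coef} is asymptotic to a positive constant times a negative power of $\nu$.

There are thus positive constants $c',p,k_0$ such that, for large $n$, we have $|u_k|^2\ge c'L^{-p}$ whenever $k_0\le k<L$ and $k\bmod P\in\cS$. Enlarge $k_0$ to exceed the bounded distance above, and set
\[
\gamma_k=\epsilon\sum_{\nu=0}^{n/L-1}g_\nu\,(U_m^\dagger u)_{k-\nu L},
\]
where the $g_\nu$ are independent $\CN(0,1)$ variables. Since $P$ divides $L$ and $K_mu=0$, the vector $\gamma$ vanishes at silent times. Its covariance is at most $\epsilon^2$ times the squared maximum modulus of the Fourier transform of $u$. This is at most $1/2$ for a small constant $\epsilon$. Finally, $(U_m\gamma)_k=\epsilon\sum_\nu g_\nu u_{k-\nu L}$, which has the required zeros and variances.

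\end{document}
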